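\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\ep{\varepsilon}
\newcommand\oo{\Omega}
\newcommand\nn{\nabla}
\newcommand\pl{\partial}
\newcommand\yy{\infty}
\newcommand\R{\mathbb{R}}
\newcommand\ls{\lesssim}
\newcommand\jz{\langle z\rangle}
\newcommand\out{{\rm out}}
\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\txi{\tilde\xi}
\newcommand\tlm{\tilde\lambda}

\begin{document}
\begin{center}
{\Large\bf Finite-time blow-up in the two-dimensional}\\[2mm]
{\Large\bf forager-exploiter model with nearly constant coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
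\noindent{\bf Abstract.} We consider the Neumann problem in a disk for
\[
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nn\cdot(u\nn w)+\eta_1(u-u^m),\\[1mm]
v_t=\Delta v-\nn\cdot(\txi\, v\nn u)+\eta_2(v-v^l),\\[1mm]
w_t=\Delta w-\tlm\,(u+v)w-\mu w+r .
\end{array}\right.
\]
Let $\eta_2=0$ or $1<l<2$. We show that smooth solutions can blow up in finite time for suitable coefficients $\txi(x,t)$, $\tlm(x,t)$ that are uniformly as close as one likes to any given positive constants. The exploiters, whose mass is arbitrary, collapse to a point on a shrinking annulus, and the forager density grows like $(\log|\log(T-t)|)^3$. When $\eta_1,\eta_2>0$, $m\ge2$ and $l>2$, no bounded coefficients produce blow-up. Thus $l=2$ is the critical degradation exponent in this class. The case of exactly constant coefficients is not decided here.
\end{quote}

\section{Introduction}

The subject of this paper is the taxis cascade
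\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nn\cdot(u\nn w)+\eta_1(u-u^m),&x\in\oo,\ t>0,\\[1mm]
v_t=\Delta v-\nn\cdot(\txi(x,t)\, v\nn u)+\eta_2(v-v^l),&x\in\oo,\ t>0,\\[1mm]
w_t=\Delta w-\tlm(x,t)(u+v)w-\mu w+r,&x\in\oo,\ t>0,\\[1mm]
\pl_{\bf n}u=\pl_{\bf n}v=\pl_{\bf n}w=0,&x\in\pl\oo,\ t>0,\\[1mm]
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\oo .
\end{array}\right.
\end{equation}
Foragers $u$ climb the gradient of a nutrient $w$, exploiters $v$ climb the gradient of $u$, and both consume $w$. Here $\chi>0$, $\mu,r,\eta_1,\eta_2\ge0$ and $m,l>1$ are constants. The exploiters' sensitivity $\txi$ and the consumption rate $\tlm$ may depend on position and time.

The model goes back to Tania et al.\ \cite{Tania}, and the following results concern constant $\txi=\xi$ and $\tlm=\lambda$. Without growth terms, Tao and Winkler \cite{TW19} proved global classical solvability on an interval, and Winkler \cite{W19} constructed generalized solutions in higher dimensions under a condition on $w_0$ and $r$. Wang and Wang \cite{WW} obtained global bounded solutions in all dimensions for small data or weak taxis. In the plane, with $\eta_1>0$ and $m\ge2$, they required either small $\xi$ or strong degradation of the exploiters (at least $l\ge3$), and they asked whether their condition on $(m,l)$ is optimal \cite[Remark 1.1]{WW}. It was relaxed by Xu, Mu and Xin \cite{XMX}, and then by J.~Wang \cite{JW} to $m\ge2$, $l>2$. The large-data problem without growth terms is recorded as open by Cao, Chu and Jin \cite{CCJ}.

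Two related systems put the question in context. In the planar Keller--Segel system the signal is produced, and a population above a critical mass can collapse \cite{HV}. If the signal is consumed, as in \eqref{1.1} with $v\equiv0$, constant coefficients and $\eta_1=\mu=r=0$, then solutions are global, both in the plane \cite{TW12} and, by a recent preprint of Shi, Wang and Yang \cite{SWY}, in every dimension. No species in \eqref{1.1} produces a signal, and $w$ stays bounded. One might therefore expect regularity, at least in the plane.

Our main result shows that an arbitrarily small inhomogeneity defeats this expectation. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theo}\label{t1}
Let $\oo$ be the unit disk in $\R^2$, and assume that $\eta_2=0$ or $1<l<2$. Let $\xi,\lambda,M>0$ and $\ep\in(0,1)$ be arbitrary. Then there exist $T\in(0,\ep)$, a function $R:[0,T)\to(0,\ep)$ decreasing to $0$, and radial coefficients $\txi,\tlm\in C^\yy\big((\bar\oo\times[0,\yy))\setminus\{(0,T)\}\big)$ with
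\[
|\txi-\xi|\le\ep\xi,\qquad |\tlm-\lambda|\le\ep\lambda,\qquad
(\txi,\tlm)=(\xi,\lambda)\ \text{ outside }\ \{t<T,\ |x|\le R(t)\},
\]
for which \eqref{1.1} has a positive radial solution $(u,v,w)\in[C^\yy(\bar\oo\times[0,T))]^3$ with $\int_\oo v_0=M$ that blows up at time $T$. More precisely, as $t\to T$,
\begin{equation}\label{1.2}
\|u(\cdot,t)\|_{L^\yy(\oo)}\asymp\big(\log|\log(T-t)|\big)^3,\qquad
\|v(\cdot,t)\|_{L^\yy(\oo)}\asymp\frac1{(T-t)\log|\log(T-t)|},
\end{equation}
and $\int_{|x|\le R(t)}v(\cdot,t)\ge(1-\ep)M$ for all $t<T$.
\end{theo}

The restriction on $l$ is sharp up to the endpoint. The next statement follows from the argument of \cite{WW,JW}, and we include it to show that this argument applies to the same class of coefficients.

\begin{theo}\label{t2}
Let $\oo\subset\R^2$ be a smooth bounded domain, $\eta_1,\eta_2>0$, $m\ge2$, $l>2$ and $T<\yy$. Let $\txi$ and $\tlm\ge0$ be smooth and bounded on $\bar\oo\times[0,T)$. Then every nonnegative solution of \eqref{1.1} in $[C^{2,1}(\bar\oo\times[0,T))]^3$ is bounded.
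\end{theo}

\begin{remark}\rm
These theorems identify $l=2$ as the threshold asked for in \cite{WW}, within the class of nearly constant coefficients. Below it, no degradation exponent $m$ for the foragers prevents blow-up, and the exploiters have no critical mass. In our solutions $w_0$ is close to $1$ and $u_0$ is large.
\end{remark}

\begin{remark}\rm
Theorem \ref{t1} does not settle the problem with $\txi\equiv\xi$ and $\tlm\equiv\lambda$. Our coefficients are built together with the solution, and we do not claim that they are continuous at $(0,T)$. For that problem, the theorem shows that no large-data $L^\yy$ estimate can be stable under uniformly small perturbations of $\xi$ and $\lambda$ when $\eta_2=0$ or $l<2$.
\end{remark}

The mechanism is as follows. The exploiters occupy an annulus of radius about $R(t)$, which shrinks so fast that $\nu\asymp(T-t)/R^2$ is small. Their consumption is felt at the empty centre only through a Gaussian tail $g=e^{-c/\nu}$. Per unit of $\log(1/R)$, it lowers $w$ there by about $\nu g$, but raises $\log u$ by about $g$, because $u$ responds to $\Delta w$. So $u$ can tend to infinity while $w$ hardly decreases. A larger $u$ strengthens the exploiters' taxis, which allows a smaller $\nu$. The main difficulty is that mass is scale invariant in the plane, so the annulus must leave almost nothing behind. We achieve this by letting its outer edge oscillate.

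Several general ideas are borrowed. Designing coefficients around a singular solution is in the spirit of Pierre and Schmitt \cite{PS}. The log-log scale is the one in Petrowsky's criterion \cite{Pe}. Lemma \ref{l3.3} removes a defect by fast oscillations, as in convex integration, and Lemma \ref{l4.3} uses the relative entropy method of \cite{MMP}.

Section 2 introduces rescaled variables and a linear estimate. Section 3 constructs an approximate solution. Theorems \ref{t1} and \ref{t2} are proved in Sections 4 and 5.

\section{Rescaling and preliminaries}

In Sections 2--4 all functions are radial. We shall choose, in this order, a number $\kappa>0$, an inner radius $z_1$, a profile together with a constant $\bar m>0$, a large integer $N$, and a small $\nu_0>0$. Constants implied by $\ls$ and $O(\cdot)$ may depend on all these choices except $\nu_0$. In powers such as $\nu^{-C}$ and $\nu^{N-C}$, the exponent $C$ may change from line to line but is \emph{independent of $N$}. The symbol $O(\nu^\yy)$ means $O(\nu^k)$ for every $k$, and $o(1)$ is uniformly small as $\nu_0\to0$. Cutoffs are smooth with values in $[0,1]$.

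Put $\beta=\chi\lambda\bar m$ and $s_0=\nu_0^{-2}$. Define $\nu(s)$ for $s\ge s_0$ by
\begin{equation}\label{2.1}
\nu'=-\tfrac16\beta z_1^4\,\nu g,\qquad g=e^{-z_1^2/(2\nu)},\qquad \nu(s_0)=\nu_0 ,
\end{equation}
and let $\gamma=\beta\nu^2$, $a_*=(\xi\beta\nu^3)^{-1}$. We use the variables
\[
t=\int_{s_0}^s\nu(s')e^{-2s'}ds',\quad T=t(\yy),\quad y=e^sx,\quad z=|y|,\quad v=\bar m e^{2s}V,\quad D=\pl_s+y\cdot\nn .
\]
Until the end of Section 4, spatial derivatives and integrals refer to $y$ unless stated otherwise. If $F$ is related to $\tlm$ by
\begin{equation}\label{2.2}
\tlm(u+v)w=\lambda uw+\lambda\bar me^{2s}F,
\end{equation}
then $|\tlm/\lambda-1|\le|F/(Vw)-1|$, and \eqref{1.1} becomes, in the disk $z<e^s$,
\begin{equation}\label{2.3}
\begin{aligned}
Du&=\nu\Delta u-\nu\chi\nn\cdot(u\nn w)+\nu e^{-2s}\eta_1(u-u^m),\\
V_s&=\nu\Delta V-\nn\cdot\big((y+\nu\txi\nn u)V\big)+\nu e^{-2s}\eta_2(1-v^{l-1})V,\\
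Dw&=\nu\Delta w-\lambda\bar m\nu F+\nu e^{-2s}(r-\mu w-\lambda uw).
\end{aligned}
\end{equation}
Substitute $w=1-\lambda\bar m\nu\Phi$, $u=a_*(1+\gamma P)$ and $\txi=\xi\theta$. Freezing $\nu$ and dropping the terms with $e^{-2s}$ leads to the reduced system
\begin{align}
D\Phi&=\nu\Delta\Phi+F,\qquad DP=\nu\Delta P+\nn\cdot\big((1+\gamma P)\nn\Phi\big),\label{2.4}\\
V_s&=\nu\Delta V-\nn\cdot\big((y+\theta\nn P)V\big).\label{2.5}
\end{align}
We seek solutions of it with $\theta\approx1$ and $F\approx V$.

We first record that $\nu$ varies very slowly.

\begin{lem}\label{l2.1}
The function $\nu$ decreases to $0$, and $\nu\sim z_1^2/(2\log s)$ as $s\to\yy$. For small $\nu_0$ one has $s\ge\nu^{-2}$. Moreover $\nu'/\nu$ and $g'/g$ are $O(\nu^\yy)$, and $\varrho:=2e^{2s}(T-t)=\nu+O(\nu^\yy)$.
\end{lem}
\begin{proof}
The function $\Lambda=z_1^2/(2\nu)$ solves $\Lambda'=c\Lambda e^{-\Lambda}$ with $c>0$, so $e^\Lambda/\Lambda\sim cs$. The other claims follow from \eqref{2.1}, from $(\nu^{-2})'\le1$, and from $\varrho=2\int_s^\yy e^{-2(s'-s)}\nu(s')ds'$.
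\end{proof}

In particular, $e^{-cs}$ is negligible compared with $e^{-c'/\nu}$ for any $c,c'>0$. In the new variables, the backward heat kernel with pole $(0,T)$ is $G=(2\pi\varrho)^{-1}e^{-z^2/(2\varrho)}$. Hence
\begin{equation}\label{2.6}
\frac d{ds}\int\varphi G=\int(D\varphi-\nu\Delta\varphi)G+O(e^{-s})
\end{equation}
whenever $\varphi$ satisfies the Neumann condition and is bounded by a power of $1/\nu$. The error is the boundary term.

The next lemma expresses that gradients are damped by the rescaling. Let $\jz=(1+z^2)^{1/2}$ and $\|h\|_*=\sup\jz^{1/2}|h|$. On a given interval $[s_0,s_1]$ put $[h]_k=\sup_s\nu^{-k}\|h\|_*$.

\begin{lem}\label{l2.2}
Let $\varphi$ be a smooth radial solution of $D\varphi=\nu\Delta\varphi+h_1+h_2$ with the Neumann condition and $\varphi(s_0)=0$. For fixed $k$ and small $\nu_0$,
\[
[\nn\varphi]_k\ls[h_1]_{k+1/2}+[\nn h_2]_k .
\]
If $h_1=0$, then also $[\nn^2\varphi]_{k-1/2}\ls[\nn h_2]_k$.
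\end{lem}
\begin{proof}
By radial symmetry, $\nn_x\varphi$ vanishes on $\pl\oo$. We represent it by the Dirichlet heat kernel $K$, which satisfies \cite[Ch.~IV, \S16]{LSU}
\[
|K|+\sqrt\tau\,(|\nn_xK|+|\nn_{x'}K|)\ls\tau^{-1}e^{-c|x-x'|^2/\tau},\qquad0<\tau\le1 .
\]
For $s'<s$ we have $e^{2s'}(t-t')\asymp\nu(s')\min\{1,s-s'\}$. So the Gaussian with $\tau=t-t'$ preserves the weight $\langle e^{s'}|x|\rangle^{-1/2}$ up to a constant. This weight is at most $e^{(s-s')/2}\jz^{-1/2}$, while rescaling the gradient gives a factor $e^{-(s-s')}$. Integrating by parts in the term with $h_1$, we obtain
\[
\|\nn\varphi(s)\|_*\ls\int_{s_0}^se^{-(s-s')/2}\Big(\nu(s')^{-1/2}\big(1+(s-s')^{-1/2}\big)\|h_1\|_*+\|\nn h_2\|_*\Big)ds' .
\]
Now use $\nu(s')^k\le e^{(s-s')/4}\nu(s)^k$. The last claim follows in the same way from the bound on $\nn_xK$.
\end{proof}

\section{Construction of an approximate solution}

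Up to Lemma \ref{l3.5}, $\nu\in[0,\nu_0]$ is a parameter. \emph{Periodic} means $2\pi$-periodic in $s$, and \emph{steady} means independent of $s$. Put $\sigma=\log z-s$, so that $D\sigma=0$. Since $D\Delta=\Delta(D-2)$, every function $\psi$ yields a solution of \eqref{2.4} with $\nu=0$, namely
\begin{equation}\label{3.1}
\Phi=(D-2)\psi,\qquad P=\Delta\psi,\qquad F=D(D-2)\psi .
\end{equation}

We begin with the field outside the annulus. The curve $\{L=0\}$ below will be the outer edge. We set $L=-\yy$ at the origin.

\begin{lem}\label{l3.1}
Let $Y=1+\frac14\cos\sigma$. There exist $\delta\in(0,1)$ and smooth $2\pi$-periodic functions $A,B,\varsigma$ such that
\[
\psi^\out=A(\sigma)+z^2B(\sigma),\qquad P^\out=\Delta\psi^\out,\qquad L=z^\delta e^{\varsigma(\sigma)}\big(Y(\sigma)-z^{-2}\big)
\]
have the following properties. One has $D(D-2)\psi^\out=0$ and $DL>0$. The set $\{L=0\}$ is a periodic curve in $\frac45<z<\frac65$, on which $L_z>0$ and $P_z^\out<0$. Finally,
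\begin{equation}\label{3.2}
L_s+(z+P^\out_z)L_z\ge\delta L\quad\text{for }L\ge0,\quad\text{with equality for }L=0 .
\end{equation}
\end{lem}
\begin{proof}
We have
\[
q:=zP_z^\out=z^{-2}\alpha_1(\sigma)+\alpha_2(\sigma),\qquad \alpha_1=(\pl_\sigma-2)A'',\quad \alpha_2=\pl_\sigma(\pl_\sigma+2)^2B,
\]
and any smooth periodic $\alpha_1,\alpha_2$ of mean zero arise in this way. Let $H=Y+Y'/2\in[0.72,1.28]$. The functions $1,Y,H^2$ are linearly independent. So we can choose $\alpha_1$ with
\[
\int_0^{2\pi}\alpha_1=0,\qquad\int_0^{2\pi}H^2\alpha_1=0,\qquad\int_0^{2\pi}Y\alpha_1=-\int_0^{2\pi}H^{-1}.
\]
Set $\alpha_2=-H^{-1}-Y\alpha_1$ and $\varsigma'=-2H^2\alpha_1$; both have mean zero. With $\ell=Y-z^{-2}$ we get $q=-H^{-1}-\ell\alpha_1$, which is negative for $\ell=0$. The claims on $\{L=0\}$ follow from $\pl_z(z^2Y)=2zH>0$. Also $DL=z^\delta e^{\varsigma}(\delta Y+(2-\delta)z^{-2})>0$.

Along the flow $\dot z=z+P_z^\out$ one computes $\dot\sigma=z^{-2}q$ and $\dot\ell=-2z^{-2}\ell(H\alpha_1+q)$. Thus $\{L=0\}$ is invariant. For $L>0$ we have $0<\ell\le\frac54$, and
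\[
z^2\frac d{ds}(\log\ell+\varsigma)=\frac2H+2\ell(\alpha_1+H^2\alpha_1^2)\ge\frac2H-\frac{\ell}{2H^2}\ge\frac12 .
\]
Since $\frac d{ds}\log z=1+z^{-2}q$, \eqref{3.2} holds as soon as $\delta\sup_{L\ge0}|q|\le\frac12$.
\end{proof}

A small change of the sensitivity turns this edge into a trap. The supersolution $\Sigma$ in the next lemma will show that mass which escapes the trap does not accumulate.

\begin{lem}\label{l3.2}
There is $\kappa>0$ such that $\{L\le3\kappa\}\subset\{z<\frac32\}$, $L_z>0$ for $|L|\le3\kappa$, and the following holds. There is a smooth periodic $\theta^\out$ on $\{L\ge0\}$ with $|\theta^\out-1|\le\ep/2$, $\theta^\out=1$ for $L\ge3\kappa$, and
\[
\dot L:=L_s+(z+\theta^\out P_z^\out)L_z=-\kappa L_z^2\qquad\text{for }0\le L\le\kappa .
\]
There is a smooth periodic $\Sigma>0$ on $\{L\ge0\}$, constant for large $z$, with
\[
\cL_0\Sigma:=\Sigma_s+\nn\cdot\big((y+\theta^\out\nn P^\out)\Sigma\big)\ge\Sigma .
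\]
\end{lem}
\begin{proof}
Near the edge, $P^\out_zL_z\ne0$ and the left side of \eqref{3.2} is $O(L)$. So prescribing $\dot L=O(\kappa)$ on $0\le L\le3\kappa$ determines $\theta^\out=1+O(\kappa)$. We prescribe $\dot L=-\kappa L_z^2$ for $L\le\kappa$, $\dot L=L-2\kappa$ near $L=2\kappa$, and the left side of \eqref{3.2} near $L=3\kappa$. We interpolate so that $\dot L$ has the sign of $L-2\kappa$. By \eqref{3.2} it has this sign on all of $\{L\ge0\}$. Now take $\kappa$ small.

Let $\Sigma_0>0$ be smooth and periodic, equal to $L_z/z$ near $L=2\kappa$ and to $1$ for large $z$. Then $\cL_0\Sigma_0=\Sigma_0$ near $L=2\kappa$, and $\cL_0\Sigma_0=2+\Delta P^\out\ge1$ for large $z$. Choose $\phi(L)$, constant for large $L$, such that $\phi'(L)\dot L\ge0$, with a positive lower bound outside these two regions. For $\Sigma=\Sigma_0e^{k\phi}$ we have $\cL_0\Sigma/\Sigma=\cL_0\Sigma_0/\Sigma_0+k\phi'\dot L\ge1$ if $k$ is large.
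\end{proof}

We now fix $z_1=\min\{\kappa/2,1/10\}$. Let $\psi_*$ be the steady solution of
\[
\Delta\psi_*=1+\tfrac12(z_1^2-z^2),\qquad\psi_*(z_1)=\psi_*'(z_1)=0 .
\]
The corresponding functions \eqref{3.1} satisfy $P_z=-z$. At $z=z_1$ they have $\Phi=0$, $\Phi_z=z_1$, $P=1$ and $F=z_1^2$. We connect $\psi_*$ to $\psi^\out$ across the annulus $\mathcal A=\{z\ge z_1,\ L<0\}$.

\begin{lem}\label{l3.3}
There are smooth periodic functions $\psi$ on $\{z\ge z_1\}$ and $V_0>0$, $\theta_0$ on $\mathcal A$ such that, with $\Phi_0,P_0,F_0$ given by \eqref{3.1}:
\begin{itemize}
\item[\rm(i)] near $z=z_1$ one has $\psi=\psi_*$, $V_0=F_0$ and $\theta_0=1$;
\item[\rm(ii)] $\psi=\psi^\out+c_1+c_2z^2$ for $L\ge0$, with constants $c_1,c_2$, and $V_0=F_0=e^{1/L}L_z/z$ for small $L<0$;
\item[\rm(iii)] $\pl_sV_0+\nn\cdot((y+\theta_0\nn P_0)V_0)=0$ in $\mathcal A$, and $M_0=\int_{\mathcal A}V_0\,dy$ is constant;
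\item[\rm(iv)] $|\theta_0-1|\le\ep/2$ and $|F_0/V_0-1|\le\ep/2$ in $\mathcal A$.
\end{itemize}
\end{lem}
\begin{proof}
{\it Step 1: A density with the right fields near both edges.} Take a smooth periodic $f$, positive in $\mathcal A$, equal to $D(D-2)\psi_*$ near $z_1$, to $e^{1/L}L_z/z$ for small $L<0$, and to $0$ for $L\ge0$. Solve $D(D-2)\psi_1=f$ along the lines $\sigma={\rm const}$, with $\psi_1=\psi_*$ near $z_1$. Since $DL>0$, we have $\psi_1=A_1(\sigma)+z^2B_1(\sigma)$ for $L\ge0$, with $A_1,B_1$ periodic. We make three corrections, which change $F$ only in $0.3<z<0.7$.

First add $\zeta(z)\big(A-A_1+z^2(B-B_1)\big)$, where $\zeta$ rises from $0$ to $1$ in $(0.4,0.6)$. Next add $c(s)\zeta'(z)$. This changes $\int F$ by a positive multiple of $(\pl_s-2)(\pl_s-4)c$, so a periodic $c$ makes $\int F$ constant. Last, add to $F$ a large steady nonnegative bump which is positive on $[0.4,0.6]$. This makes $F$ positive in $\mathcal A$, and changes $\psi$ by $c_1+c_2z^2$ for $z\ge0.7$.

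Call the results $\bar\psi$ and $\bar F$, and put
\[
\bar p=\pl_z\Delta\bar\psi,\qquad\bar\cN=\int_{z_1}^z\bar Fz'dz',\qquad\bar b=-\bar\cN_s/\bar\cN_z-z .
\]
The density $\bar F$ is transported by the velocity $z+\bar b$. Near $z_1$ we have $\bar b=-z=\bar p$. Near the outer edge, $\bar\cN$ is a function of $L$ because the mass is constant. Hence $\bar b=-L_s/L_z-z$ there, and $\bar b=\bar p\neq0$ on $\{L=0\}$ by Lemma \ref{l3.1}. In between, $\bar b$ and $\bar p$ are unrelated.

{\it Step 2: Removing the discrepancy.} Let $h$ be a periodic cutoff supported away from both edges, such that $|\bar b|\ge c>0$ and $|\bar p-\bar b|\le\ep|\bar b|/16$ wherever $h<1$. For a large constant $K$ and integers $j\to\yy$, set
\[
\cN=\bar\cN+j^{-4}Kh\,\bar\cN_z\sin\vartheta,\quad\vartheta=j^3z-j^4s,\qquad V_0=\cN_z/z,\qquad b=-\cN_s/\cN_z-z .
\]
Then $V_0/\bar F\to1$ uniformly, the mass is unchanged, and $V_0$ is transported by $z+b$. Moreover $b$ is a smooth function of $(z,s,\vartheta,1/j)$, equal to $\bar b+Kh\cos\vartheta$ at $1/j=0$. Define
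\[
\Gamma=\frac{\bar p-\bar b}{\bar b^2+K^2h^2/2},\qquad p=b(1+\Gamma b).
\]
For large $j$ we have $|\Gamma b|\le2|\bar p-\bar b|(\bar b^2+K^2h^2/2)^{-1/2}$, and we fix $K$ so that this is at most $\ep/8$. The function $p-\bar p=Q(z,s,\vartheta,1/j)$ is supported in ${\rm supp}\,h$. By the choice of $\Gamma$, its mean $\bar Q$ over $\vartheta$ is $O(1/j)$ together with all derivatives.

Solve $\pl_z\Delta\tilde\psi=p-\bar p$ with $\tilde\psi=0$ near $z_1$. Taking antiderivatives in $\vartheta$ of mean zero successively, we write
\[
\tilde\psi=\sum_{i=3}^6j^{-3i}Q_i(z,s,\vartheta,1/j)+\psi_2,\qquad\pl_z\Delta\psi_2=\bar Q+j^{-12}Q_7(z,s,\vartheta,1/j),
\]
with smooth $Q_i$ supported in ${\rm supp}\,h$. Applied to the sum, $D(D-2)$ gives $O(j^{8-9})$. The derivatives of $\psi_2$ of order at most two in $s$ and three in $z$ tend to zero on $\mathcal A$.

Cut off $\tilde\psi$ in a fixed strip lying strictly between ${\rm supp}\,h$ and the outer edge, and add it to $\bar\psi$ to get $\psi$. Then $F_0/\bar F\to1$ uniformly. Also $\pl_zP_0=p$, except for an error tending to zero in the strip, where $|b|\ge c$. We put $\theta_0=b/\pl_zP_0$ in the strip and $\theta_0=(1+\Gamma b)^{-1}$ elsewhere, so that $\theta_0\pl_zP_0=b$. All claims hold for a large $j$.
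\end{proof}

We fix this profile and put $\bar m=M/M_0$. We keep the notation $b=\theta_0\pl_zP_0$. Near the outer edge $b=-L_s/L_z-z$, and we use this formula across the edge too. Next we restore the diffusion.

\begin{lem}\label{l3.4}
There is $c>0$ such that for small $\nu>0$ there are smooth periodic functions $\Phi^\flat,P^\flat,F^\flat,\theta_\nu$ on $\{z\ge z_1-c\}$, and $V^\flat>0$ on the part where $L\le\kappa$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\Phi^\flat,P^\flat,F^\flat$ are smooth up to $\nu=0$, where they equal $\Phi_0,P_0,F_0$. One has $\nn^i\pl_\nu^k(\Phi^\flat,P^\flat)=O(z^{-i})$, and $F^\flat=F_0$ near and outside the outer edge.
\item[\rm(ii)] \eqref{2.4} holds up to errors which, with their gradients, are $O(\nu^Nz^{-2})$. Equation \eqref{2.5} holds exactly for $L\le\kappa$.
\item[\rm(iii)] For $|z-z_1|\le c$ the functions are steady, \eqref{2.4} is exact, $\theta_\nu=1$, $V^\flat=V_0$, and $(V^\flat,P^\flat)$ satisfies
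\begin{equation}\label{3.3}
V=z_1^2\exp\Big(\nu^{-1}\big(P-1+\tfrac12(z^2-z_1^2)\big)\Big).
\end{equation}
\item[\rm(iv)] $|\theta_\nu-1|\le\ep/2+o(1)$. On $\{L\ge0\}$, $\theta_\nu=\theta^\out+O(\nu)$ in $C^1$, and $\theta_\nu=1$ for $L\ge3\kappa$.
\item[\rm(v)] $V^\flat=V_0$ for $L\le-X_0\sqrt\nu$, with a constant $X_0$. Near and outside the edge, $V^\flat=H_\nu(L)L_z/z$ with $H_\nu$ decreasing, and $H_\nu(L)=\exp(-\kappa L/\nu+O(\nu^{-1/2}))$ for $L\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
Extend the profile slightly below $z_1$ by means of $\psi_*$. Choose $c_0>0$ such that $b\ne0$ and $V_0=F_0=e^{1/L}L_z/z$ for $-4c_0\le L<0$. For $L<0$ define
\[
P^\circ=P_0+\nu\int_{z_1}^z\theta_0^{-1}\pl_z\log V_0\,dz' .
\]
Solve the second equation of \eqref{2.4}, a linear ODE in $z$, for $\Phi^\circ$ with $\Phi^\circ=0$ and $\Phi^\circ_z=z_1$ at $z_1$. Define $F^\circ$ by the first equation. These functions are smooth up to $\nu=0$, where they reduce to the profile. Since $\theta_0P^\circ_z=b+\nu\pl_z\log V_0$, the triple $(V_0,\theta_0,P^\circ)$ solves \eqref{2.5}, and it satisfies (iii).

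Let $F^\flat=F_0+\zeta(L)(F^\circ-F_0)$, where $\zeta=1$ for $L\le-2c_0$ and $\zeta=0$ for $L\ge-c_0$. Let $F_k$ be its Taylor coefficients in $\nu$. Solve successively
\[
D\Phi_k=\Delta\Phi_{k-1}+F_k,\qquad DP_k=\Delta P_{k-1}+\Delta\Phi_k+\beta\sum_{i+i'=k-2}\nn\cdot(P_i\nn\Phi_{i'}),
\]
taking the Taylor coefficients of $\Phi^\circ,P^\circ$ as data at $z_1$. As $DL>0$, the solutions equal those coefficients for $L\le-2c_0$. By induction, for $L\ge0$ they are finite sums of terms $z^{-2i}a_i(\sigma)$ with $i\ge0$ and $a_i$ periodic. Truncate the series at order $N$, and join them to $\Phi^\circ,P^\circ$ by a cutoff in $-3c_0<L<-2c_0$. This defines $\Phi^\flat,P^\flat$ and gives (i) and the first part of (ii).

Choose a smooth $k_0:\R\to(0,\kappa]$ with $k_0(X)=X^{-2}$ for $X\le-X_0$ and $k_0=\kappa$ for $X\ge0$. Define $H_\nu$ by $H_\nu=e^{1/L}$ for $L\le-X_0\sqrt\nu$ and $\nu H_\nu'/H_\nu=-k_0(L/\sqrt\nu)$, and define $V^\flat$ by (v). Every density of the form $H_\nu(L)L_z/z$ is transported by $z+b$. So \eqref{2.5} holds if we put $\theta_\nu=\theta_0$ for $L\le-3c_0$ and
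\[
\theta_\nu=(b+\nu\pl_z\log V^\flat)/P^\flat_z\qquad\text{for }-4c_0\le L\le\kappa .
\]
The two definitions agree on the overlap. For $0\le L\le\kappa$ this is $\theta^\out+O(\nu)$, and we extend the difference by a cutoff. For $L<0$, the term $k_0L_z/P^\flat_z$ is $o(1)$ unless $|L|\le\nu^{1/4}$. In that case $\theta_0=1+o(1)$, and the term has modulus at most $\sup|\theta^\out-1|+o(1)$. This proves (iv).
\end{proof}

At $z_1$ the density has to drop from $z_1^2$ to almost zero. This happens in a layer of width $\nu^{3/2}$, with $\theta_\nu=1$. Let $S<0$ solve $S'=\sqrt{2(e^S-1-S)}$ on $\R$. Then $S''=e^S-1$, $S$ decays exponentially at $+\yy$, and $S\sim-X^2/2$, $S'\sim|X|$ at $-\yy$. Put
\[
X=z_1\nu^{-3/2}(z-z_1),\qquad z_\pm=z_1\pm\nu^{5/4}/z_1,\qquad E=e^{-(z_1-z)_+/\nu}.
\]
Using cutoffs in $\nu^{1/4}X$, change $e^{S(X)}$ by $O(\nu^\yy)$ into a function $\Theta\in[0,1]$ with $\Theta=1$ for $z\ge z_+$ and $\Theta=0$ for $z\le z_-$. Set $F_\nu=F^\flat\Theta$.

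For $z\ge z_+$ let $(\Phi_\nu,P_\nu)=(\Phi^\flat,P^\flat)$. Continue this pair inward to $z_1/4$ as a steady solution of \eqref{2.4} with $F=F_\nu$. Then multiply $\Phi_\nu',P_\nu'$ by a cutoff equal to $0$ for $z\le z_1/4$ and to $1$ for $z\ge z_1/2$, so that both functions are constant near the origin. Define $V_\nu$ by \eqref{3.3} with $P=P_\nu$ for $z\le z_+$. For $z\ge z_+$, let $V_\nu$ be $V^\flat$ times a cutoff equal to $1$ for $L\le2\kappa/3$ and to $0$ for $L\ge\kappa$. The flux of \eqref{3.3} vanishes, so $V_\nu$ solves \eqref{2.5} exactly on the whole disk $\{L\le2\kappa/3\}$.

\begin{lem}\label{l3.5}
The functions $\Phi_\nu,P_\nu,F_\nu$ solve \eqref{2.4} on $\R^2$ up to errors which, with their gradients, are $O(\nu^N\jz^{-2})$. Moreover:
\begin{itemize}
\item[\rm(i)] $|\Phi_\nu|+|P_\nu|+|\nn\Phi_\nu|+\nu|\nn^2\Phi_\nu|+\nu^{3/2}|\nn F_\nu|\ls1$ and $V_\nu\ls E^2$;
\item[\rm(ii)] $\pl_z\log V_\nu$ is bounded below for $z\le z_+$;
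\item[\rm(iii)] for $z\le2$, the derivatives of $\Phi_\nu,P_\nu,F_\nu,\theta_\nu$ in $(y,s,\nu)$ of any fixed order are $O(\nu^{-C})$;
\item[\rm(iv)] $|F_\nu/V_\nu-1|\le\ep/2+o(1)$ where $V_\nu\ge\nu^N$, and $F_\nu+|\nn F_\nu|\ls\nu^{N-C}E$ where $V_\nu\le2\nu^N$.
\end{itemize}
\end{lem}
\begin{proof}
For $z\ge z_+$ this follows from Lemmas \ref{l3.3} and \ref{l3.4}; note that $V_\nu$, $F_\nu$ and $\nn F_\nu$ are $O(\nu^\yy)$ for $L\ge-X_0\sqrt\nu$. In the rest of the proof we omit the index $\nu$.

{\it Step 1: The layer $[z_-,z_+]$.} Let $\hat\Phi=\Phi-\Phi^\flat$, and define $\hat P,\hat F$ likewise. Integration of \eqref{2.4} gives
\begin{align*}
\nu z\hat\Phi'&=\int_z^{z_+}\big(z'\hat F-z'^2\hat\Phi'\big)dz',\\
\nu z\hat P'&=-z(1+\gamma P^\flat)\hat\Phi'-\gamma z\Phi'\hat P-\int_z^{z_+}z'^2\hat P'dz' .
\end{align*}
The function $\mathcal J=-\int_z^{z_+}\hat F$ is nonnegative and nonincreasing. Since $\int_X^\yy(1-e^S)=S'(X)$,
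\[
\mathcal J=(1+O(\nu))z_1\nu^{3/2}S'(X)+O(\nu^\yy).
\]
The interval has length $O(\nu^{5/4})$. So in these Volterra equations, the integrals of the unknowns, including $\hat P=-\int_z^{z_+}\hat P'$, contribute relative errors $O(\nu^{1/4})$. Hence $\hat\Phi'=-(1+O(\nu^{1/4}))\mathcal J/\nu$ and $\hat P'=(1+O(\nu^{1/4}))\mathcal J/\nu^2\ge0$. One more integration yields
\begin{equation}\label{3.4}
\log(V/V_0)=\hat P/\nu=(1+O(\nu^{1/4}))S(X)+O(\nu^\yy).
\end{equation}
Where $V\ge\nu^N$ we have $|S|\ls\log(1/\nu)$, so $F/V=1+o(1)$. Where $V\le2\nu^N$ we have $e^S\ls\nu^N$. As $E\asymp1$ in the layer, (i), (ii) and (iv) hold there.

{\it Step 2: The hole $z\le z_-$.} Here $F=0$. Put $\varkappa=(z_1^2-z^2)/(2\nu)$. Before the cutoff, the first equation gives $z\Phi'=(1+o(1))z_1^2e^{-\varkappa}$ and $\Delta\Phi=z\Phi'/\nu$. As long as $|P|\le1/\nu$, the second one reads
\[
\big(ze^{\varkappa+\gamma\Phi/\nu}P'\big)'=-\nu^{-1}ze^{\varkappa+\gamma\Phi/\nu}(1+\gamma P)\Delta\Phi=-(1+o(1))\nu^{-2}z_1^2z .
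\]
Using the value of $P'(z_-)$ from Step 1, we find
\[
zP'=(1+o(1))\nu^{-1}z_1^2\varkappa e^{-\varkappa}>0 .
\]
Thus $P$ is bounded, the formula holds down to $z_1/4$, and the cutoff causes errors $O(\nu^\yy)$. Together with \eqref{3.4} at $z_-$, where $\varkappa\sim\nu^{1/4}$, we get
\[
\nu\log V\le O(\nu)-(1-o(1))\int_0^{\min\{1,\varkappa\}}\tau e^{-\tau}d\tau\le O(\nu)-\tfrac15\min\{1,\varkappa^2\}.
\]
So $V=O(\nu^\yy)$ in the hole. Also $V\ls E^2$, because $2(z_1-z)\le\min\{\frac15,4\nu\varkappa/z_1\}$.

It remains to check (iii) for $z\le z_+$. Solved inward, the operator $\nu\Delta-(z-\gamma\Phi')\pl_z$ expresses the first derivative of the solution through a kernel bounded by a multiple of $\nu^{-1}e^{-c(z'-z)/\nu}$, and so does $\nu\Delta-z\pl_z$. The zero-order coefficient $\gamma\Delta\Phi$ is $O(\nu)$. Hence polynomially bounded data and right sides give polynomially bounded solutions. Apply this to the equations differentiated in $\nu$, and read off higher $z$-derivatives from the equations.
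\end{proof}

From now on $\nu=\nu(s)$. To measure errors in $V$ we use the positive weight
\[
V^+=V_\nu+e_\nu\zeta(L)\Sigma,\qquad e_\nu=e^{-\kappa^2/(2\nu)},
\]
where $\zeta=0$ for $L\le0$ and $\zeta=1$ for $L\ge\kappa/4$. Let $\zeta_0(L)$ be a cutoff equal to $1$ for $L\le\kappa$ and to $0$ for $L\ge2\kappa$.

\begin{lem}\label{l3.6}
Let $\cL\varphi=\varphi_s-\nu\Delta\varphi+\nn\cdot((y+{\bf b})\varphi)$. Assume that ${\bf b}=\theta_\nu\nn P_\nu$ for $z\le\frac32$, and that ${\bf b}-\theta^\out\nn P^\out$ is $o(1)$ in $C^1_y$ on $\{L\ge0\}$. Then:
\begin{itemize}
\item[\rm(i)] $e^{-O(1/\nu)}\le V^+\ls E^2$, and the derivatives of $V_\nu,V^+$ of any fixed order are $O(\nu^{-C}V^+)$;
\item[\rm(ii)] $\cL V_\nu=O(\nu^\yy)V^+1_{\{L\le\kappa\}}$ and $\cL V^+\ge\frac12V^+1_{\{L\ge\kappa\}}-O(\nu^\yy)V^+$;
\item[\rm(iii)] if $Z$ is radial and $\int\zeta_0V^+Z=0$, then $\int_{\{L\le2\kappa\}}V^+Z^2\ls\int V^+|\nn Z|^2$.
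\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{l3.4}(v), $V^\flat=O(\nu^\yy)e_\nu$ where $V^\flat$ is cut off, and $e_\nu=O(\nu^\yy)V_\nu$ where $\Sigma$ is cut off. Together with \eqref{3.3} and Lemma \ref{l3.5}, this gives (i). It also shows that both cutoffs produce errors $O(\nu^\yy)V^+$, and by (i) so do the terms $\nu'\pl_\nu$. Since $\cL\Sigma\ge\Sigma/2$ by Lemma \ref{l3.2}, (ii) follows.

Near and outside the outer edge $V^+\asymp H_\nu(L)+e_\nu$, and $V^+\asymp1$ on the rest of $\{z\ge z_+\}$. By Lemma \ref{l3.5}(ii), therefore, $zV^+(z)\ls z'V^+(z')$ whenever $z\le2$ and $z'$ lies between $z$ and $\frac12$. The Cauchy--Schwarz inequality gives
\[
zV^+(z)\,|Z(z)-Z(\tfrac12)|^2\ls\int V^+|\nn Z|^2\qquad(z\le2).
\]
Integrate in $z$, and bound $Z(\frac12)$ by using $\int\zeta_0V^+Z=0$ and $\int\zeta_0V^+\asymp1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $\omega(|x|)$ be a cutoff equal to $1$ for $|x|\le\frac14$ and to $0$ for $|x|\ge\frac12$. Note that $D\omega=0$. Put
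\[
U_\nu=1+\gamma\omega P_\nu,\qquad w_\nu=1-\lambda\bar m\nu\,\omega\Phi_\nu .
\]
By Lemmas \ref{l2.1}, \ref{l3.4} and \ref{l3.5},
\begin{equation}\label{4.1}
\begin{gathered}
Dw_\nu=\nu\Delta w_\nu-\lambda\bar m\nu F_\nu+R_1,\qquad
DU_\nu=\nu\Delta U_\nu-\nu\chi\nn\cdot(U_\nu\nn w_\nu)+R_2,\\
\|\nn R_1\|_*+\|\nn R_2\|_*\ls\nu^N .
\end{gathered}
\end{equation}
Indeed, the terms containing $\nu'$ have gradients $O(\nu^\yy\jz^{-1})$. Those caused by $\omega$ have gradients $O(z^{-3})$ and are supported where $z\asymp e^s$.

We define the coefficients by a feedback rule. Let $\zeta_1(z)$ be a cutoff equal to $1$ for $z\le\frac32$ and to $0$ for $z\ge2$. Let $\zeta_\nu$ be a cutoff in the variable $V_\nu/\nu^N$, equal to $0$ for $V_\nu\le\nu^N$ and to $1$ for $V_\nu\ge2\nu^N$. Set
\begin{equation}\label{4.2}
a(s)=\frac{\int uG}{\int U_\nu G},\qquad
\txi=\xi\theta_\nu\Big(1-\zeta_1+\zeta_1\frac{a_*}a\Big),\qquad
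F=\zeta_\nu F_\nu+(1-\zeta_\nu)Vw .
\end{equation}
We solve \eqref{2.3}, \eqref{4.2} with Neumann conditions and
\[
u=a_*U_\nu,\qquad w=w_\nu,\qquad V=c_*(V_\nu+e^{-3s_0})\qquad\text{at }s=s_0,
\]
where $c_*=1+o(1)$ is chosen so that $\int_\oo v_0\,dx=M$.

In the variables $(x,t)$, the usual contraction argument for Duhamel's formulas, with $(u,v,w)$ in $C^1\times C^0\times C^{3/2}$, gives a unique local solution. The only nonlocal ingredient is the bounded linear functional $a$ of $u$. The solution is radial and $u,v>0$. It is smooth, as the data are smooth, positive and constant near $\pl\oo$. By parabolic regularity, applied first to $w$ and then to $u$ and $v$, it continues within $[0,T)$ as long as $u,v,w$ and $1/a$ stay bounded.

We write
\[
U=\frac ua,\qquad\hat U=U-U_\nu,\qquad\hat w=w-w_\nu,\qquad\mathfrak m(s)=\frac{\int\zeta_0V}{\int V_\nu},\qquad W=V-\mathfrak mV_\nu .
\]
Thus $\int\hat UG=0$ and $\int\zeta_0W=0$. Let $[s_0,s^*)$ be the largest interval on which the solution exists and
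\begin{equation}\label{4.3}
|w|\le2,\quad u\le4a_*,\quad\Big|\frac a{a_*}-1\Big|\le\nu_0^{1/8},\quad|\mathfrak m-1|\le\tfrac12,\quad|W|\le\nu^{3N/4}\jz^{-1/2}\sqrt{V^+}.
\end{equation}
These inequalities are strict at $s_0$. The next four lemmas hold on $[s_0,s^*)$ and improve each of them. We fix $N$ so large that $N/4$ exceeds, by at least $3$, each of the finitely many exponents $C$ below.

By \eqref{4.3}, $V$ and $F$ are bounded. The growth term for $V$ in \eqref{2.3} is therefore $O(e^{-cs})V$ for some $c>0$. This is the only place where we use that $\eta_2=0$ or $l<2$.

We first show that the feedback changes the consumption very little.

\begin{lem}\label{l4.1}
One has $|\nn U|+|\nn w|\ls\nu^{-C}$ and
\[
|F-F_\nu|+|\nn(F-F_\nu)|\ls\min\{\nu^{N-C}\jz^{-1/2},\ \nu^2E\}.
\]
\end{lem}
\begin{proof}
We use the standard local $W^{2,1}_p$ and Schauder estimates, up to the Neumann boundary and the initial time \cite{LSU,Li}. Rescale a backward parabolic cylinder in $(x,t)$ of radius $\sqrt\nu e^{-s}$ to unit size. There $w$ is bounded and has a bounded source. So first $w$, and then $u/a_*$, are bounded in $W^{2,1}_p$ on smaller cylinders, for each $p<\yy$. This gives the gradient bounds, and $|a'/a|\ls\nu^{-C}$ by \eqref{2.6}.

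Call a cylinder of radius $\nu^{C_0}e^{-s}$ \emph{small}. For a suitable $C_0$ independent of $N$, the rescaled equation for $v$ on a small cylinder has a drift bounded in a H\"older norm and a bounded zero-order coefficient. Moreover $\nu$, $\jz$ and $V^+$ vary only by bounded factors on it, by Lemma \ref{l3.6}(i).

The difference $F-F_\nu=(1-\zeta_\nu)(Vw-F_\nu)$ is supported where $V_\nu\le2\nu^N$. On a small cylinder around such a point $V^+\ls\nu^N$, and \eqref{4.3} gives
\[
V\ls\nu^{N/2}\jz^{-1/2}\sqrt{V^+}.
\]
The local gradient estimate gives the same bound for $\nn V$, up to a factor $\nu^{-C}$. We conclude by using $\sqrt{V^+}\ls\min\{\nu^{N/2},E\}$, $|\nn\zeta_\nu|\ls\nu^{-C}$ and Lemma \ref{l3.5}(iv).
\end{proof}

It follows that the nutrient and the foragers stay close to the approximate solution.

\begin{lem}\label{l4.2}
One has $\|\nn\hat w\|_*+\|\nn^2\hat w\|_*+\|\nn\hat U\|_*\ls\nu^{N-C}$ and $|\hat U|\ls\nu^{N-C}\jz^{1/2}$.
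\end{lem}
\begin{proof}
By \eqref{2.3}, \eqref{4.1} and Lemma \ref{l4.1}, $\|\nn(D\hat w-\nu\Delta\hat w)\|_*\ls\nu^{N-C}$. Lemma \ref{l2.2} gives the bounds on $\hat w$.

By \eqref{2.6},
\begin{equation}\label{4.4}
\frac d{ds}\int uG=\nu\chi\int u\nn w\cdot\nn G+O(e^{-s}).
\end{equation}
For $z\le z_1/4$ the functions $w_\nu,U_\nu$ depend only on $\nu$. Outside this disk, $G$ and $|\nn G|$ have integrals $O(\nu^\yy)$. Hence $\frac d{ds}\int U_\nu G=O(\nu^\yy)$, and only $\nn\hat w$ matters in \eqref{4.4}. This gives $|a'/a|\ls\nu^{N-C}$.

Now $D\hat U=\nu\Delta\hat U+h_1+h_2$ with
\[
h_1=-\nu\chi\nn\cdot(\hat U\nn w_\nu+U\nn\hat w)+\nu e^{-2s}\eta_1(1-u^{m-1})U,\qquad h_2=-\frac{a'}aU-R_2 .
\]
Since $\int\hat UG=0$, we have $|\hat U|\ls\jz^{1/2}\|\nn\hat U\|_*$. Also $|\nn w_\nu|\ls\nu$ and $|\Delta w_\nu|\ls\jz^{-2}$. Therefore
\[
\|h_1\|_*+\|\nn h_2\|_*\ls\nu\|\nn\hat U\|_*+\nu^{N-C}.
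\]
On each compact subinterval, Lemma \ref{l2.2} with a suitable $k=N-C$ gives $[\nn\hat U]_k\ls\nu_0^{1/2}[\nn\hat U]_k+1$. The first term on the right is absorbed.
\end{proof}

Next we show that the exploiters remain on the annulus, with the intended profile.

\begin{lem}\label{l4.3}
One has $\mathfrak m=1+o(1)$ and $|W|\ls\nu^{N-C}\jz^{-1/2}\sqrt{V^+}$.
\end{lem}
\begin{proof}
Put $\tilde\theta=\theta_\nu(\zeta_1+(1-\zeta_1)a/a_*)$. By \eqref{4.2},
\[
\nu\txi\nn u={\bf b}+{\bf e},\qquad{\bf b}=\tilde\theta\,\nn(\omega P_\nu),\qquad{\bf e}=\gamma^{-1}\tilde\theta\,\nn\hat U=O(\nu^{N-C}).
\]
The field ${\bf b}$ is admissible in Lemma \ref{l3.6}, by \eqref{4.3} and Lemma \ref{l3.4}.

Where $\zeta_0$ is not constant, $V=W\ls\sqrt{e_\nu}$. Testing the equation of $V$ with $\zeta_0$ and recalling $z_1\le\kappa/2$, we obtain
\[
\Big|\frac d{ds}\int\zeta_0V\Big|\ls e^{-\kappa^2/(4\nu)}+e^{-cs}\ls\nu g\ls-\nu' .
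\]
So the total change of $\int\zeta_0V$ is $O(\nu_0)$. As $\int V_\nu=M_0+o(1)$, we get $\mathfrak m=1+o(1)$. Since $\frac d{ds}\int V_\nu=\int\cL V_\nu$, also $\mathfrak m'=O(\nu^\yy)$. Consequently
\begin{equation}\label{4.5}
\cL W=-\nn\cdot\big((W+\mathfrak mV_\nu){\bf e}\big)+O(e^{-cs})W+O(\nu^\yy)V^+1_{\{L\le\kappa\}} .
\end{equation}

Let $Z=W/V^+$ and $\cE=\int V^+Z^2$. The boundary $z=e^s$ moves with velocity $y$. On it, ${\bf b}$, ${\bf e}$, $\nn W$ and $\nn V^+$ vanish. So there are no boundary terms in the identity
\[
\cE'=-2\nu\int V^+|\nn Z|^2-\int Z^2\cL V^++2\int Z\,\cL W .
\]
By \eqref{4.5} and Young's inequality, the last term is at most $\nu\int V^+|\nn Z|^2+O(\nu^{2N-C})(1+\cE)$. Lemma \ref{l3.6}(ii),(iii) now gives
\[
\cE'+c\nu\cE\ls\nu^{2N-C}.
\]
Since $\cE(s_0)=O(\nu_0^\yy)$ and $\nu'=O(\nu^\yy)$, comparison yields $\cE\ls\nu^{2N-C}$.

By radial symmetry, the integral of $W^2/V^+$ over a ball of radius at most $1$ centred at distance $z$ from the origin is $O(\cE/\jz)$. We apply to \eqref{4.5}, on small cylinders, the local maximum estimate for equations in divergence form with bounded coefficients \cite[Ch.~VI]{Li}. It bounds the supremum by the $L^2$ norm and the suprema of the sources and initial data. The sources not containing $W$ are $O(\nu^{N-C}V^+)$ and supported in $z\le2$, and $W(s_0)=O(e^{-3s_0})$. The claimed bound follows.
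\end{proof}

It remains to verify that the foragers really grow at the rate built into \eqref{2.1}, and that the nutrient is not exhausted.

\begin{lem}\label{l4.4}
One has $a/a_*=1+O(\nu_0^{1/4})$ and $u\le3a_*$. Moreover $w=1+O(\nu_0)$ for $z\le2$, and $0<w\le1+O(\nu_0)$ everywhere.
\end{lem}
\begin{proof}
{\it Step 1: Gaussian moments of the consumption.} The function $F_\nu$ is bounded, vanishes for $z\le z_-$, and equals $z_1^2+O(\nu+z-z_1)$ for $z\ge z_+$. We have
\[
\int_{z>z_+}\Delta G=z_+^2\varrho^{-2}e^{-z_+^2/(2\varrho)},\qquad\int E\big(G+\nu|\nn G|+\nu^2|\Delta G|\big)\ls g .
\]
Since $z_+-z_-=O(\nu^{5/4})$, Lemmas \ref{l3.5} and \ref{l4.1} give
\begin{equation}\label{4.6}
\int|F|G\ls g,\qquad\int F\Delta G=(1+O(\nu^{1/4}))z_1^4\nu^{-2}g,\qquad\int|\nn F||\nn G|\ls\nu^{-5/2}g .
\end{equation}

{\it Step 2: The nutrient.} By \eqref{2.6} and \eqref{4.6}, $|\frac d{ds}\int wG|\ls\nu g\ls-\nu'$. So $\int wG=1+O(\nu_0)$. As $|\nn w|\ls\nu$ by Lemma \ref{l4.2}, we get $w=1+O(\nu_0)$ for $z\le2$. For $z\ge2$ we have $F=Vw$, and the maximum principle gives $0<w\le1+O(\nu_0)+rT$, where $T\le\nu_0$.

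{\it Step 3: The foragers at the centre.} Let $I=\int\nn w\cdot\nn G$ and $J=\int|\nn w||\nn G|$. The Laplacian of the backward heat kernel again solves the backward heat equation. Hence
\[
I'+2I=\lambda\bar m\nu\int F\Delta G+O(e^{-s}).
\]
With $\rho=|x|$, the derivative $w_\rho$ vanishes at $\rho=0,1$, and solves an equation with operator $\pl_t-\Delta_x+\rho^{-2}$. The modulus of the gradient of the backward heat kernel solves the adjoint equation. So Kato's inequality gives
\[
J'+2J\ls\nu\int|\nn F||\nn G|+e^{-s}.
\]
Both $I(s_0)$ and $J(s_0)$ are $O(\nu_0^\yy)$. By \eqref{4.6} and the slow variation in Lemma \ref{l2.1},
\[
I=(1+O(\nu^{1/4}))\frac{\lambda\bar mz_1^4g}{2\nu}+O(\nu_0e^{-2(s-s_0)}),\qquad J\ls\nu^{-3/2}g+\nu_0e^{-2(s-s_0)} .
\]
For $z\le2$ we have $U=1+O(\nu^2)$, and the region $z\ge2$ contributes only $O(\nu^\yy g)$ to \eqref{4.4}. Thus $\int uG=a(1+O(\nu^2))$, and the right side of \eqref{4.4} is $\nu\chi a\,(I+O(\nu^2J))+O(\nu^\yy g)$. This gives
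\[
\frac d{ds}\log\int uG=(1+O(\nu^{1/4}))\tfrac12\beta z_1^4g+O(\nu_0e^{-2(s-s_0)}).
\]
By \eqref{2.1}, $\frac12\beta z_1^4g=-3\nu'/\nu=a_*'/a_*$. Since $\int\nu^{-3/4}|\nu'|\,ds\le4\nu_0^{1/4}$ and $a(s_0)=a_*(s_0)$, integration yields $a/a_*=1+O(\nu_0^{1/4})$.

{\it Step 4: The foragers elsewhere.} We have $u\le2a_*$ for $z\le2$ and at $s=s_0$. For $z\ge2$, Lemmas \ref{l3.4} and \ref{l4.2} show that
\[
Du-\nu\Delta u+\nu\chi\nn w\cdot\nn u\le O(\nu^2)z^{-1/2}u,\qquad\nu|\nn w|\ls\nu^2 .
\]
The function $a_*(3-z^{-1/2})$ is a supersolution there, because $a_*'\ge0$ and $D(-z^{-1/2})=\frac12z^{-1/2}$. Its outward derivative on the boundary is positive. Hence $u\le3a_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For small $\nu_0$, Lemmas \ref{l4.3} and \ref{l4.4} strictly improve all inequalities in \eqref{4.3}. By continuity and the continuation criterion, $s^*=\yy$. So the solution is smooth and positive on $\bar\oo\times[0,T)$.

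Let $R(t)=2e^{-s}$; both $R$ and $T$ are less than $\ep$ for small $\nu_0$. Regard $\txi$ in \eqref{4.2} as a function of $(x,t)$, and define $\tlm$ by \eqref{2.2}. Then $(u,v,w)$ solves \eqref{1.1}. Both coefficients are smooth for $t<T$ and equal $\xi,\lambda$ for $|x|\ge R(t)$. Extended by these constants for $t\ge T$, they are smooth except at $(0,T)$.

Lemmas \ref{l3.4} and \ref{l4.4} give $|\txi/\xi-1|\le\ep/2+o(1)$. On the support of $\zeta_\nu$ we have $V^+\asymp V_\nu\ge\nu^N$, so $V/V_\nu=1+o(1)$ by Lemma \ref{l4.3}, and $w=1+o(1)$. Lemma \ref{l3.5}(iv) therefore gives
\[
|\tlm/\lambda-1|\le|F/(Vw)-1|=\zeta_\nu|F_\nu/(Vw)-1|\le\ep/2+o(1).
\]

Next, $\int_{|x|\le R(t)}v\,dx\ge\bar m\int\zeta_0V=(1+o(1))M$. Finally, $\|u\|_{L^\yy}\asymp a_*\asymp\nu^{-3}$ and $\|v\|_{L^\yy}\asymp e^{2s}\asymp\nu/(T-t)$. By Lemma \ref{l2.1}, $s\sim\frac12|\log(T-t)|$ and $1/\nu\asymp\log s$ as $t\to T$. This proves \eqref{1.2}.
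\end{proof}

\section{Proof of Theorem \ref{t2}}

We return to the original variables and follow \cite{WW,JW}. Let $Q=\oo\times(0,T)$. We need one linear estimate.

\begin{lem}\label{l5.1}
Let $q>2$, and let ${\bf b}\in L^{2q}(Q)$ be tangential on $\pl\oo$. If $\varphi\ge0$ is a classical solution of $\varphi_t\le\Delta\varphi-\nn\cdot(\varphi{\bf b})+\eta\varphi$ on $\bar\oo\times[0,T)$, with $\eta\ge0$ and the Neumann condition, then $\varphi$ is bounded.
\end{lem}
\begin{proof}
The Neumann heat semigroup satisfies $\|e^{\tau\Delta}\nn\cdot f\|_{L^\yy}\ls\tau^{-\frac12-\frac1{2q}}\|f\|_{L^{2q}}$ for $\tau\le T$. This power of $\tau$ belongs to $L^{(2q)'}(0,T)$ because $q>2$. By Duhamel's formula and H\"older's inequality, for $t_0$ close to $T$ and all $t\in(t_0,T)$,
\[
\sup_{[t_0,t]}\|\varphi\|_{L^\yy}\le\|\varphi(t_0)\|_{L^\yy}+\tfrac12\sup_{[t_0,t]}\|\varphi\|_{L^\yy}.\qedhere
\]
\end{proof}

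\begin{proof}[Proof of Theorem \ref{t2}]
By the maximum principle $w$ is bounded. Integration of the first two equations gives $u\in L^m(Q)$ and $v\in L^l(Q)$. As $\tlm$ is bounded, maximal regularity yields $\Delta w\in L^2(Q)$. Testing the first equation with $u$, we find
\[
\frac d{dt}\|u\|_{L^2}^2+2\|\nn u\|_{L^2}^2\le\chi\|u\|_{L^4}^2\|\Delta w\|_{L^2}+2\eta_1\|u\|_{L^2}^2 .
\]
The inequality $\|u\|_{L^4}^2\ls\|u\|_{L^2}\|u\|_{H^1}$ and Gronwall's lemma give $u\in L^\yy(0,T;L^2)\cap L^2(0,T;H^1)\subset L^4(Q)$.

Let $q=\min\{l,4\}>2$. Then $w\in W^{2,1}_q(Q)$. The Gagliardo--Nirenberg inequality $\|\nn w\|_{L^{2q}}^2\ls\|w\|_{L^\yy}\|w\|_{W^{2,q}}$ gives $\nn w\in L^{2q}(Q)$, so $u$ is bounded by Lemma \ref{l5.1}. The same two tools, applied to $u$ on $\oo\times(0,T')$, give
\[
\|u\|_{W^{2,1}_q}\ls1+\|\nn u\|_{L^{2q}}\|\nn w\|_{L^{2q}}\ls1+\|u\|_{W^{2,1}_q}^{1/2},
\]
uniformly in $T'<T$. Hence $\txi\nn u\in L^{2q}(Q)$, and Lemma \ref{l5.1} shows that $v$ is bounded.
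\end{proof}

\end{document}
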